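\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=1.8em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{center}
  {\LARGE\bfseries
  A gap lemma for three planar sets\\[0.12em]
  and Graham's problem near the diagonal\par}
  \vspace{0.4em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
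\end{center}

\begin{abstract}
Put \(C(m,n)=\frac{\gcd(m,n)}{m+n}\binom{m+n}{m}\).  These integers
include the Catalan numbers and the halves of the central binomial
coefficients, and Graham's problem asks whether \(C(n,n)\) is coprime to
\(105\) infinitely often.  We show that, for any three primes, there are
infinitely many pairs with \(m/n\to1\) for which \(C(m,n)\) is divisible
by none of them.  The primes need not be large, and no digits are
excepted.  The proof rests on a gap lemma for three planar sets: three
Sierpi\'nski gaskets with parallel sides, of arbitrary bases and sizes,
meet inside every upright triangle that has one side in each of them.
The lemma is sharp.  Intersections of three gaskets can always be
perturbed to stable ones, whereas, under an independence condition on the
bases, no intersection is stable if one gasket is thinned or a fourth is
added.  The diagonal case \(m=n\) is not settled here.
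\end{abstract}

\section{Introduction and main results}

For positive integers \(m\) and \(n\), put
\begin{equation}\label{eq:C}
 C(m,n)
 =\frac{\gcd(m,n)}{m+n}\binom{m+n}{m}
 =\gcd\left(\binom{m+n-1}{n-1},\binom{m+n-1}{n}\right).
\end{equation}
The two expressions agree because the last two binomial coefficients are
\(n\) and \(m\) times \((m+n-1)!/(m!\,n!)\).  For coprime \(m,n\) this
is the rational Catalan number.  On and next to the diagonal,
\[
 C(n,n)=\frac12\binom{2n}{n},
 \qquad
 C(n+1,n)=\frac1{n+1}\binom{2n}{n}.
\]
Erd\H{o}s, Graham, Ruzsa and Straus \cite{EGRS} proved that \(C(n,n)\)
is infinitely often coprime to any two given odd primes.  Graham asked
whether the same is true of the three primes \(3,5,7\); see
\cite{EG,Pomerance}.

We prove the three-prime statement when the diagonal is replaced by a
shrinking sector around it.

\begin{theorem}[Three primes]\label{thm:primes}
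Let \(p,q,r\) be any three distinct primes.  There are infinitely many
pairs of positive integers \((m,n)\) such that
\[
 \gcd\bigl(C(m,n),pqr\bigr)=1
 \qquad\text{and}\qquad
 0<m-n\ll_{p,q,r}\frac{m}{\sqrt{\log m}}.
\]
Moreover, for every \(\varepsilon>0\) there is \(B>1\) such that, for
every \(N\geq1\), some pair with \(N\leq m\leq BN\) and
\(0<m-n<\varepsilon m\) has \(C(m,n)\) coprime to \(pqr\).
\end{theorem}

For Graham's primes this has the following form in Pascal's triangle.

\begin{corollary}\label{cor:105}
There are infinitely many pairs \((N,k)\), with \(k/N\to1/2\), such that
\[
 \gcd\left(\binom N{k-1},\binom Nk,105\right)=1.
\]
For each of them, \(105\) is coprime to at least one of
\(\binom N{k-1}\), \(\binom Nk\), \(\binom{N+1}k\) and the ballot number
\(\binom Nk-\binom N{k-1}\).
\end{corollary}

The closest earlier results on three primes weaken the problem in a
different direction.  Croot, Mousavi and Schmidt \cite{CMS}, and then
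Bloom and Croot \cite{BloomCroot}, stay on the diagonal but permit
exceptional digits and require large primes.  For three primes exceeding
\(10^{94}\), Bloom and Croot find infinitely many \(n\) for which the
part of \(\binom{2n}n\) composed of those primes is at most
\(n^\varepsilon\).  Yu \cite{YuRadial} related Graham's problem to
conjectures on radial projections of missing-digit sets.  Yuuki
\cite{Yuuki} showed that the nonempty-interior conclusions of those
conjectures fail for two sets, and that thickness rather than dimension
decides the matter.

Theorem~\ref{thm:primes} comes from a thickness phenomenon in the plane.
For integers \(a\geq2\) and \(1\leq d\leq a-1\), put
\begin{equation}\label{eq:S}
 S_{a,d}
 =\left\{\sum_{j=1}^\infty(u_j,v_j)a^{-j}:
 u_j,v_j\in\Z_{\geq0},\ u_j+v_j\leq d\right\},
 \qquad
 c=\frac d{a-1}.
\end{equation}
The convex hull of \(S_{a,d}\) is \(cT\), where
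\(T=\{x_1,x_2\geq0,\ x_1+x_2\leq1\}\).  The set \(S_a=S_{a,a-1}\) is
the Sierpi\'nski gasket in base \(a\).  A \emph{homothet} of a set \(E\)
is a set \(\lambda E+t\) with \(\lambda>0\).  An \emph{upright triangle}
is a homothet of \(T\) or a single point.

\begin{theorem}[Three-set gap lemma]\label{thm:gap}
Let \(a_1,a_2,a_3\geq2\), and let \(K_i\) be a homothet of \(S_{a_i}\).
If the three sides of an upright triangle \(\Delta\) lie in
\(K_1,K_2,K_3\), in some order, then
\[
 \Delta\cap K_1\cap K_2\cap K_3\neq\varnothing.
\]
\end{theorem}

The proof is a descent through linked triangles, modelled on the descent
through linked pairs of gaps in Newhouse's lemma \cite{Newhouse}.
Higher-dimensional gap lemmas for two sets are given in
\cite{FalconerYavicoli,Yavicoli}.  For three or more sets, Falconer and
Yavicoli \cite{FalconerYavicoli} use a variant of Schmidt's game, which
needs very large thickness.  In their sense \(S_a\) has thickness zero,
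since its gaps touch.

Neither the shape of the sets nor their number can be relaxed.  Given
\(\ell\) sets \(S_{a_i,d_i}\), with parameters \(c_i=d_i/(a_i-1)\), let
\[
 \cJ=\left\{(\lambda_i,t_i)_{i=1}^\ell\in\bigl(\R_{>0}\times\R^2\bigr)^\ell:
 \bigcap_{i=1}^\ell\bigl(\lambda_iS_{a_i,d_i}+t_i\bigr)\neq\varnothing\right\}.
\]
This is a closed set, and its interior points are the stable
intersections.

\begin{theorem}[Thickness boundary in the plane]\label{thm:boundary}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If \(\ell=3\) and \(c_1=c_2=c_3=1\), then \(\cJ\) is the closure
of its interior, whatever the bases.
\item Suppose that \(1/\log a_1,\ldots,1/\log a_\ell\) are linearly
independent over \(\Q\).  If \(\ell=3\) and some \(c_i<1\), or if
\(\ell=4\), then \(\cJ\) is nowhere dense.
\end{enumerate}
\end{theorem}

Part (ii) adapts the digit-tail obstruction of \cite{Yuuki}.  Its
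hypothesis holds for any pairwise multiplicatively independent bases of
the form \(2^e3^f\); see Remark~\ref{rem:independence}.  Since
\(\dim_{\mathrm H}S_{a,a-2}\to2\), the boundary is not detected by
dimension.

For translates of a single set no independence is needed.  The next
statement may be compared with the results on similar copies of
triangles in \cite{SandbergTaylor}.

\begin{corollary}[Patterns]\label{cor:patterns}
The gasket \(S_a\) contains a translate of every three-point set of
diameter at most \(1/(3a)\).  The quadruples that have a translate in
\(S_a\) form a nowhere dense subset of \(\R^8\).  If \(d<a-1\), the
triples that have a translate in \(S_{a,d}\) form a nowhere dense subset
of \(\R^6\).
\end{corollary}

\section{Preliminaries}

\subsection{Cells, gaps, and frames}

We give each point \(x=(x_1,x_2)\) of the plane the third coordinate
\(x_3=-x_1-x_2\).  The upright triangles are then the sets
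\[
 \Delta(u)=\{x:x_i\geq u_i\text{ for }i=1,2,3\},
 \qquad u_1+u_2+u_3\leq0.
\]
The \emph{size} of \(\Delta(u)\) is \(-(u_1+u_2+u_3)\), and \emph{side
\(i\)} is the part on which \(x_i=u_i\).  Thus \(T=\Delta(0,0,-1)\).

An \emph{inverted triangle} of size \(s>0\) is an open set
\[
 G=\{x:x_i<w_i\text{ for }i=1,2,3\},
 \qquad s=w_1+w_2+w_3.
\]
Its \emph{frame} is
\begin{equation}\label{eq:frame}
 \Delta(w_1-s,\,w_2-s,\,w_3-s).
\end{equation}
This triangle has size \(2s\).  It is the union of \(G\) and the three
upright triangles of size \(s\) that share a side with \(G\).

Call a set \(K\) \emph{framed} if it is obtained from an upright
triangle, its \emph{hull}, by deleting a family of inverted triangles,
its \emph{gaps}, and if \(K\) contains the boundary of every gap and the
boundary of the frame of every gap.  Framed sets are compact, and their
homothets are framed.

The lines \(x_i\in a^{-1}\Z\) cut \(T\) into upright and inverted
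triangles of size \(1/a\).  The upright ones are the sets
\(a^{-1}((u,v)+T)\) with \(u,v\in\Z_{\geq0}\) and \(u+v\leq a-1\).
Hence \(S_a\) is obtained by deleting the inverted ones and repeating
the operation in each upright one.  The upright triangles that occur in
this construction, including \(T\), are the \emph{cells} of \(S_a\).  The
cells of a homothet are the images of these.

\begin{lemma}\label{lem:framed}
The set \(S_a\) contains the boundary of each of its cells, and it is
framed.
\end{lemma}

\begin{proof}
Each side of a cell is a union of sides of cells of the next generation.
By induction it is never deleted.  For the same reason, no side of an
inverted triangle \(G\) deleted from a cell lies on the boundary of that
cell.  The three upright triangles adjacent to \(G\) are therefore cells
of the next generation.  Their sides make up the boundary of \(G\) and
the boundary of its frame.
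\end{proof}

\subsection{Digit tails and carries}

Writing \(\{\cdot\}\) for fractional part, put
\begin{equation}\label{eq:kappa}
 \kappa(x)=\{x_1\}+\{x_2\}+\{x_3\}
 =-\fl{x_1}-\fl{x_2}-\fl{x_3}\in\{0,1,2\}.
\end{equation}
Then \(\kappa(x)=0\) exactly when \(x\in\Z^2\).  The integer translates
of \(T\) are the triangles \(\Delta(u)\) of size one with
\(u\in\Z^3\).  Therefore
\begin{equation}\label{eq:Q}
 Q:=T+\Z^2=\{x:\kappa(x)\leq1\}.
\end{equation}
Shifting the digits in \eqref{eq:S} gives
\begin{equation}\label{eq:tails}
 a^kS_{a,d}\subset cT+\Z^2\qquad(k\geq0).
\end{equation}
For \(k<0\) we have \(a^kS_a\subset T\).  Hence
\begin{equation}\label{eq:no-carry}
 \kappa(a^kx)\leq1\qquad(x\in S_a,\ k\in\Z).
\end{equation}

The next lemma is the analogue for \(C(m,n)\) of Kummer's carry
criterion.

\begin{lemma}[Valuations]\label{lem:valuation}
For a prime \(p\) and positive integers \(m,n\), the exponent of \(p\)
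in \(C(m,n)\) is the number of \(j\geq1\) such that
\(\kappa(m/p^j,n/p^j)=2\).
\end{lemma}

\begin{proof}
Write \(\kappa_j=\kappa(m/p^j,n/p^j)\).  Since
\(-\fl{-(m+n)/p^j}=\fl{(m+n-1)/p^j}+1\), equation \eqref{eq:kappa} gives
\[
 \fl{\frac{m+n-1}{p^j}}-\fl{\frac m{p^j}}-\fl{\frac n{p^j}}=\kappa_j-1.
\]
By Legendre's formula, the exponent of \(p\) in
\((m+n-1)!/(m!\,n!)\) is \(\sum_{j\geq1}(\kappa_j-1)\).  The exponent of
\(p\) in \(\gcd(m,n)\) is the number of \(j\geq1\) with \(\kappa_j=0\).
It cancels exactly the negative terms of this sum.
\end{proof}

\subsection{Aligned powers}

\begin{lemma}\label{lem:aligned}
Let \(p,q,r\) be distinct primes.  For infinitely many \(k\) there are
powers of \(q\) and of \(r\) that are both of the form
\(p^k(1+O(k^{-1/2}))\).  For each \(\eta>0\), the positive integers
\(k\) for which powers of \(q\) and of \(r\) lie within a factor
\(1+\eta\) of \(p^k\) form an infinite set with bounded gaps.
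\end{lemma}

\begin{proof}
Put \(\theta=(\log_qp,\log_rp)\).  If \(k\theta\) is within \(\xi\leq1\)
of \(\Z^2\), then there are powers of \(q\) and \(r\) of the form
\(p^k(1+O(\xi))\).  The first assertion is thus Dirichlet's theorem on
simultaneous approximation.  The second holds because the orbit of zero
under a torus rotation returns to each neighbourhood of zero with
bounded gaps.
\end{proof}

\section{A gap lemma for three planar sets}\label{sec:gap}

Fix framed sets \(K_1,K_2,K_3\).  Call an upright triangle \emph{linked}
if there is a permutation \(\sigma\) such that side \(i\) lies in
\(K_{\sigma(i)}\) for \(i=1,2,3\).  A linked triangle of size zero is a
common point of the three sets.  By Lemma~\ref{lem:framed}, the following
result contains Theorem~\ref{thm:gap}.

\begin{theorem}[Gap lemma for framed sets]\label{thm:framed}
Every linked triangle contains a point of \(K_1\cap K_2\cap K_3\).
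\end{theorem}

\begin{proof}
Suppose that a linked triangle \(\Delta_0\) contains no such point.  The
sets \(K_i\) are closed, and the sides of \(\Delta(u)\) vary
continuously with \(u\).  The linked triangles inside \(\Delta_0\)
therefore form a compact family.  Choose one, \(\Delta=\Delta(u)\), of
least size \(L\).  By assumption \(L>0\).  Relabel the sets so that side
\(i\) of \(\Delta\) lies in \(K_i\), and use the coordinates
\(y_i=x_i-u_i\).  Then
\[
 y_1+y_2+y_3=L,
 \qquad
 \Delta=\{y_1,y_2,y_3\geq0\}.
\]
Throughout, \((i,j,k)\) denotes a permutation of \((1,2,3)\).

Each of the three coordinates attains its minimum over \(\Delta\)
somewhere on side \(i\).  Thus any upright triangle containing that side
contains \(\Delta\).  In particular, \(\Delta\) lies in the hull of
\(K_i\).  The vertex with \(y_i=L\) and \(y_j=y_k=0\) belongs to
\(K_j\cap K_k\), so it does not belong to \(K_i\).  It therefore lies in
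a gap
\[
 G_i=\{y_1<w_{i1},\ y_2<w_{i2},\ y_3<w_{i3}\}
\]
of \(K_i\), and
\begin{equation}\label{eq:vertex}
 w_{ii}>L,\qquad w_{ij}>0,\qquad w_{ik}>0.
\end{equation}
We claim that \(G_i\) has a vertex exactly on side \(i\), that is,
\begin{equation}\label{eq:touch}
 w_{ij}+w_{ik}=L.
\end{equation}

If \(w_{ij}+w_{ik}>L\), consider the point with
\[
 y_i=0,\qquad
 y_j=\frac{Lw_{ij}}{w_{ij}+w_{ik}},\qquad
 y_k=\frac{Lw_{ik}}{w_{ij}+w_{ik}}.
\]
It lies both in \(G_i\) and on side \(i\), which is impossible.

If \(w_{ij}+w_{ik}<L\), put \(h=L-w_{ij}-w_{ik}\in(0,L)\).  By
\eqref{eq:vertex}, the size of \(G_i\) is
\[
 s=w_{ii}+w_{ij}+w_{ik}-L=w_{ii}-h>w_{ij}+w_{ik}.
\]
By \eqref{eq:frame}, side \(i\) of the frame of \(G_i\) is
\[
 \{y_i=h,\ y_j\geq w_{ij}-s,\ y_k\geq w_{ik}-s\}.
\]
This segment lies in \(K_i\).  Both lower bounds are negative, so it
contains side \(i\) of the triangle \(\{y_i\geq h,\ y_j\geq0,\ y_k\geq0\}\).
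The other two sides of that triangle lie on sides \(j\) and \(k\) of
\(\Delta\).  It is thus linked and has size \(L-h<L\), contrary to
minimality.  This proves \eqref{eq:touch}.

Now add the three equations \eqref{eq:touch} and regroup the terms:
\begin{equation}\label{eq:balance}
 (w_{12}+w_{21})+(w_{13}+w_{31})+(w_{23}+w_{32})=3L.
\end{equation}
Hence \(w_{ij}+w_{ji}\leq L\) for some \(i\neq j\).  For this pair,
\[
 \Delta'=\{y_i\geq w_{ji},\ y_j\geq w_{ij},\ y_k\geq0\}\subset\Delta
\]
is an upright triangle of size \(L-w_{ij}-w_{ji}\in[0,L)\).  Its side
\(k\) lies on side \(k\) of \(\Delta\), and so in \(K_k\).  On its side
\(j\), equations \eqref{eq:vertex} and \eqref{eq:touch} give
\[
 y_j=w_{ij},\qquad
 y_i\leq L<w_{ii},\qquad
 y_k\leq L-w_{ij}=w_{ik}.
\]
Thus side \(j\) of \(\Delta'\) lies in \(\partial G_i\subset K_i\).  By
symmetry, side \(i\) lies in \(K_j\).  So \(\Delta'\) is linked and
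smaller than \(\Delta\), a contradiction.
\end{proof}

We will use the lemma in the following form.

\begin{corollary}[Three cells]\label{cor:cells}
For \(i=1,2,3\), let \(K_i\) be a homothet of \(S_{a_i}\), and let
\(\Delta(u_{i1},u_{i2},u_{i3})\) be a cell of \(K_i\).  Suppose that
each diagonal entry of the matrix \((u_{ij})\) is maximal in its column,
and that
\[
 u_{11}+u_{22}+u_{33}\leq0.
\]
Then \(K_1\cap K_2\cap K_3\) meets \(\Delta(u_{11},u_{22},u_{33})\).
\end{corollary}

\begin{proof}
The last triangle is the intersection of the three cells, and its side
\(i\) lies on side \(i\) of the \(i\)th cell.  It is linked by
Lemma~\ref{lem:framed}.
\end{proof}

\section{Three primes near the diagonal}

Any three prime powers that are close enough to one another produce a
solution.

\begin{proposition}\label{prop:explicit}
Let \(P_1>P_2>P_3>1\) be powers of distinct primes \(p_1,p_2,p_3\),
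respectively.  Let \(\delta\) be a power of \(p_2\) such that
\begin{equation}\label{eq:delta}
 2(P_1-P_3)\leq\delta<P_2.
\end{equation}
Then there are integers \(m,n\) with
\[
 P_2-\delta\leq n<P_2<m\leq P_2+\delta
 \qquad\text{and}\qquad
 \gcd\bigl(C(m,n),p_1p_2p_3\bigr)=1.
\]
\end{proposition}

\begin{proof}
Put \(K_i=p_iP_i\,S_{p_i}\).  The first digit \((1,0)\) determines the
cell \(\Delta(P_i,0,-2P_i)\) of \(K_i\).  In \(K_2\), follow this digit
by repetitions of \((0,p_2-1)\) until the cell has size \(\delta\).  We
obtain cells of \(K_1,K_2,K_3\) given by the rows of
\[
 \begin{pmatrix}
 P_1&0&-2P_1\\
 P_2&P_2-\delta&-2P_2\\
 P_3&0&-2P_3
 \end{pmatrix}.
\]
Each diagonal entry is maximal in its column.  By \eqref{eq:delta}, the
trace satisfies
\[
 P_1+P_2-2P_3-\delta\leq2(P_1-P_3)-\delta\leq0.
\]
Corollary~\ref{cor:cells} gives a point \(x\in K_1\cap K_2\cap K_3\)
with
\[
 x_1\geq P_1,\qquad x_2\geq P_2-\delta,\qquad x_1+x_2\leq2P_3<2P_2.
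\]
The integers \(m=\fl{x_1}\) and \(n=\fl{x_2}\) lie in the stated range.

Let \(P=p_i^j\), where \(1\leq i\leq3\) and \(j\geq1\).  Then
\[
 \fl{\frac mP}=\fl{\frac{x_1}P},\qquad
 \fl{\frac nP}=\fl{\frac{x_2}P},\qquad
 \fl{\frac{-m-n}P}\geq\fl{\frac{x_3}P}.
\]
By \eqref{eq:kappa} and \eqref{eq:no-carry},
\[
 \kappa(m/P,n/P)\leq\kappa(x/P)\leq1.
\]
Lemma~\ref{lem:valuation} now shows that no \(p_i\) divides \(C(m,n)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Take powers of \(p,q,r\) from Lemma~\ref{lem:aligned}, and arrange them
as \(P_1>P_2>P_3\).  Let \(\delta\) be the least power of \(p_2\) that
is at least \(2(P_1-P_3)\).  Then
\[
 \delta<2\max(p,q,r)\,(P_1-P_3),
\]
so \eqref{eq:delta} holds once \(P_1/P_3\) is close enough to one.
Proposition~\ref{prop:explicit} gives a pair \((m,n)\) with \(C(m,n)\)
coprime to \(pqr\) and
\[
 P_2<m<2P_2,
 \qquad
 0<\frac{m-n}m\leq\frac{2\delta}{P_2}\ll_{p,q,r}\frac{P_1}{P_3}-1.
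\]
For the exponents \(k\) in the first part of Lemma~\ref{lem:aligned},
the right side is \(O(k^{-1/2})\), while \(\log m\asymp k\).  This proves
the first assertion.  The second follows from the second part of that
lemma, with \(\eta\) small in terms of \(\varepsilon\) and the primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:105}]
Apply Theorem~\ref{thm:primes} to \(3,5,7\), and put \(N=m+n-1\) and
\(k=n\) in \eqref{eq:C}.  This gives the first assertion.  With
\(U=\binom N{k-1}\) and \(V=\binom Nk\), the four numbers in the second
assertion are \(U\), \(V\), \(V+U\) and \(V-U\).  An odd prime dividing
two of them divides \(\gcd(U,V)\).  Hence each of \(3,5,7\) divides at
most one of the four.
\end{proof}

\begin{remark}\label{rem:lattice}
Suppose that the point \(x\) in Proposition~\ref{prop:explicit} is not
in \(\Z^2\).  Then \(\kappa(x)=1\), so \(\fl{x_3}=-m-n-1\).  For every
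\(P=p_i^j\) it follows that
\[
 \fl{\frac{m+n}P}-\fl{\frac mP}-\fl{\frac nP}=\kappa(x/P)-1=0.
\]
In this case \(\binom{m+n}m\) itself is coprime to all three primes.  We
cannot exclude that \(x\) is always a lattice point.
\end{remark}

\section{The three-set thickness boundary}

We begin with the positive statements.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
Let \(z\) be a common point of homothets \(K_1,K_2,K_3\), and let
\(\varepsilon>0\).  For each \(i\), choose a cell of \(K_i\) that
contains \(z\) and has diameter less than \(\varepsilon\).  Let \(I_i\)
be side \(i\) of this cell.  Choose an upright triangle \(\Delta\ni z\)
of positive size, strictly smaller than all three cells.  Translate
\(K_i\), by less than \(2\varepsilon\), so that \(I_i\) and side \(i\)
of \(\Delta\) have the same midpoint.

Side \(i\) of \(\Delta\) now lies in the relative interior of \(I_i\).
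After any sufficiently small change of the ratios and translations, the
lines through the three segments still bound an upright triangle whose
sides lie in those segments.  By Theorem~\ref{thm:gap}, the translated
configuration is an interior point of \(\cJ\).
\end{proof}

The negative statements come from one periodic configuration.  It is the
thinnest lattice covering of the plane by triangles \cite{Fary}, split
into three packings.

\begin{lemma}[Modular obstruction]\label{lem:obstruction}
Let \(0<c_1,\ldots,c_\ell\leq1\).  Suppose that \(\ell=3\) and some
\(c_i<1\), or that \(\ell=4\).  Then there are
\(\tau_1,\ldots,\tau_\ell\in\R^2\) such that
\[
 \bigcap_{i=1}^\ell\bigl(c_iT+\Z^2+\tau_i\bigr)=\varnothing.
\]
\end{lemma}

\begin{proof}
Put \(\tau=(1/3,1/3)\); all three of its coordinates are \(1/3\) modulo
one.  Hermite's identity \(\{y\}+\{y-1/3\}+\{y-2/3\}=\{3y\}+1\) gives
\begin{equation}\label{eq:hermite}
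 \kappa(x)+\kappa(x-\tau)+\kappa(x-2\tau)=\kappa(3x)+3.
\end{equation}
Let \(x\) belong to
\[
 X=Q\cap(Q+\tau)\cap(Q+2\tau).
\]
By \eqref{eq:Q} and \eqref{eq:hermite}, \(\kappa(3x)=0\) and each term
on the left equals one.  Thus \(3x_1,3x_2,3x_3\) are integers with sum
zero that are not all congruent modulo three.  They must then be
pairwise incongruent.  So each of \(x\), \(x-\tau\), \(x-2\tau\) has
exactly one integer coordinate, and it is a different coordinate in each
case.  Consequently, near \(x\), the sets \(Q\), \(Q+\tau\) and
\(Q+2\tau\) coincide in some order with the half-planes
\begin{equation}\label{eq:half-planes}
 \{y:y_1\geq x_1\},\qquad\{y:y_2\geq x_2\},\qquad\{y:y_3\geq x_3\}.
\end{equation}
In particular, \(X\subset\partial Q\).  In both cases of the lemma we
take \(\tau_2=\tau\) and \(\tau_3=2\tau\).

Suppose that \(\ell=3\) and, after relabelling, that \(c_1<1\).  With
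\(\tau_1=(1-c_1)\tau\), the set \(c_1T+\Z^2+\tau_1\) lies in the
interior of \(Q\).  It therefore misses \(X\), as required.

If \(\ell=4\), we may assume that every \(c_i=1\).  Take
\[
 \tau_1=(-2\varepsilon,\varepsilon),
 \qquad
 \tau_4=(1/4,3/4).
\]
Suppose that the four sets \(Q+\tau_i\) have common points
\(y^{(\varepsilon)}\) for arbitrarily small \(\varepsilon>0\).  By
periodicity and compactness, we may assume that these points converge to
some \(x\in X\cap(Q+\tau_4)\).  The points of \(X\) with integer first
coordinate are \((0,1/3)\) and \((0,2/3)\) modulo \(\Z^2\).  Neither
lies in \(Q+\tau_4\), because
\[
 \kappa\left(-\tfrac14,-\tfrac5{12}\right)
 =\kappa\left(-\tfrac14,-\tfrac1{12}\right)=2.
\]
Hence \(Q\) coincides near \(x\) with the second or third half-plane in
\eqref{eq:half-planes}.  The second and third coordinates of \(\tau_1\)
are both \(\varepsilon\).  For small \(\varepsilon\), all three
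coordinates of \(y^{(\varepsilon)}-x\) are therefore nonnegative, and
one is at least \(\varepsilon\).  This is impossible, since their sum is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii)]
Fix a configuration \((\lambda_i,t_i)\), and take the vectors \(\tau_i\)
from Lemma~\ref{lem:obstruction}.  By Kronecker's theorem, there are
arbitrarily large real \(s\) for which all the numbers
\((s+\log\lambda_i)/\log a_i\) are as close as we wish to positive
integers \(k_i\).  Put \(\rho=e^{-s}\) and
\(\lambda_i'=\rho a_i^{k_i}\).  Choose \(t_i'\in\rho(\tau_i+\Z^2)\)
within \(\rho\) of \(t_i\).  The configuration \((\lambda_i',t_i')\) can
thus be made arbitrarily close to \((\lambda_i,t_i)\).  By
\eqref{eq:tails},
\begin{equation}\label{eq:trapped}
 \lambda_i'S_{a_i,d_i}+t_i'\subset\rho\bigl(c_iT+\Z^2+\tau_i\bigr),
\end{equation}
and the sets on the right have no common point.  So the closed set
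\(\cJ\) has dense complement.
\end{proof}

\begin{remark}\label{rem:independence}
Let \(a_i=2^{e_i}3^{f_i}\), with the vectors \((e_i,f_i)\) pairwise
nonproportional.  The rational functions \(1/(e_i+f_iz)\) are linearly
independent, and \(\log_23\) is transcendental by the
Gelfond--Schneider theorem.  Hence the numbers \(1/\log a_i\) are
linearly independent over \(\Q\).
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:patterns}]
A tuple \((z_i)\) has a translate in a set \(E\) exactly when the sets
\(E-z_i\) have a common point.

Let \(z_1,z_2,z_3\) have mutual distances at most \(1/(3a)\), and let
\(\Delta(u_{i1},u_{i2},u_{i3})\) be the hull of \(S_a-z_i\).  Every row
of \((u_{ij})\) sums to \(-1\), and two entries of the same column
differ by at most \(1/(2a)\).  Choose a row that is maximal in the first
column.  As the row sums are equal, it cannot be strictly maximal in
both of the other columns.  So a second row is maximal in a second
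column.  After reordering the \(z_i\), these two maxima lie on the
diagonal.

Let \(k\) be the remaining index, and add \(1-1/a\) to \(u_{kk}\).  This
replaces the \(k\)th hull by a corner cell of size \(1/a\).  Now all
three diagonal entries are maximal in their columns.  Comparison with
row \(k\) shows that the trace is at most \(-1/a+2/(2a)=0\).
Corollary~\ref{cor:cells} gives the first assertion.

The sets of tuples in the other two assertions are closed.  Apply
\eqref{eq:trapped} with \(\lambda_i'=1\) and \(\rho=a^{-j}\).  It shows
that a tuple is excluded whenever \(-z_i\in a^{-j}(\tau_i+\Z^2)\) for
all \(i\) and some \(j\geq0\).  Such tuples are dense.
\end{proof}

\section{Discussion}

We record what the argument does not give.

\begin{itemize}
\item Graham's problem itself, the case \(m=n\), remains open.  The gap
lemma cannot simply be restricted to the diagonal.  The three
translations in \eqref{eq:hermite} preserve the line \(x_1=x_2\), yet no
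point of \(X\) lies on it.  The second variable is what makes room for
the third prime.
\item Theorem~\ref{thm:primes} concerns \(C(m,n)\).  For
\(\binom{m+n}m\), it shows that the part composed of the three primes
divides \((m+n)/\gcd(m,n)\).  By Remark~\ref{rem:lattice}, this part
would be trivial if the common point could be kept off the integer
lattice.  The identity \eqref{eq:balance} leaves no slack for this: the
three candidates for \(\Delta'\) may all have size zero.
\item The rate \((\log m)^{-1/2}\) comes only from aligning three prime
powers.  We obtain solutions at every scale, but no lower bound of
polynomial order for their number.
\item Theorem~\ref{thm:boundary}(ii) rules out a stable four-set version
of the lemma for independent bases.  It does not rule out a four-prime
version of Theorem~\ref{thm:primes}, which would need a different method.
\end{itemize}

The two-prime theorem of \cite{EGRS} lies exactly on the one-dimensional
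thickness boundary of \cite{Yuuki}: two open half-circles just fail to
cover a circle.  Theorem~\ref{thm:primes} lies on the corresponding
planar boundary, where three open triangles of area \(1/2\) just fail to
cover a torus.  The gap lemma shows that this failure persists when the
three families of gaps have unrelated sizes and occur at all scales.

\end{document}
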